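\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{teor}{Theorem}
\newtheorem{pred}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{remark}
\newtheorem{zam}[teor]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bM}{\mathbf M}
\newcommand{\bF}{\mathbf F}
\newcommand{\as}{\mathsf a}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
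\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Cayley-Hamilton theorem for quantum matrix algebras\\
of Hecke type with arbitrary $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Cayley-Hamilton identity is proved for every quantum matrix algebra of
Hecke type, roots of unity included. Unless $q^2$ has order $4$ or $6$,
every Hecke R-matrix is shown to have a bi-rank $(m|n)$ and the identity
has order $m+n$. At roots of unity with $q^4\ne1$ there is also a monic
identity.
\end{abstract}

\section{Introduction}

Every complex $N\times N$ matrix is a root of a polynomial of degree $N$
whose coefficients are invariants of the matrix. For quantum matrices of
the $GL(m)$ type this theorem was obtained in growing generality in a
series of works, from \cite{NT} to \cite{IOP}. Gurevich, Pyatov and
Saponov \cite{GPS} extended it to the $GL(m|n)$ type, quantizing the
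identity of Kantor and Trishin \cite{KT} for supermatrices. They
factorized the resulting polynomial in \cite{GPS2}. Orthogonal and
symplectic versions are due to Ogievetsky and Pyatov \cite{OP}.

Two hypotheses are made in \cite{GPS}: the Hecke algebras $\cH_k(q)$ are
semisimple, and the R-matrix is of the $GL(m|n)$ type. Davydov \cite{Dav}
and Ph\`ung H\^o Hai \cite{Hai} showed that the first implies the second.
At roots of unity the idempotents used to state and to prove the theorem
do not exist. The closest results in that case are Skryabin's
\cite{Sk1,Sk2}. He recovered the bi-rank and the Schur functions under an
assumption on the modules $V^{\ot k}$, the \emph{one-dimensional source
condition}, and asked whether it holds for all skew-invertible Hecke
R-matrices.

In this paper both hypotheses are removed. Let $\ell$ be the
multiplicative order of $q^2$, with the convention $\ell=\infty$ for
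$q^2=1$. The remaining notation is introduced in section \ref{s3}.

\medskip\noindent
{\bf Theorem.} {\it Let $M$ be the $N\times N$ matrix of generators of a
quantum matrix algebra $\cM(R,F)$, where $R$ is any Hecke R-matrix with
any parameter $q\in\C\setminus\{0\}$.
\begin{itemize}
\item[i)] If $\ell\ne4,6$, then $R$ has a bi-rank $(m|n)$ with
$m+n\le N$, and
\begin{equation}\label{CH}
\sum_{i=0}^{m+n}M^{\overline{m+n-i}}\,C_i=0,\qquad
C_i=\sum_{k=\max\{0,i-n\}}^{\min\{i,m\}}(-1)^kq^{2k-i}
s_{\Lambda(k,i-k)}(M).
\end{equation}
Here $\Lambda(k,s)=((n+1)^k,n^{m-k},s)$, and $C_0\ne0$.
\item[ii)] If $\ell\ne2,4,6$, there is no non-trivial identity of order
less than $m+n$ whose coefficients are linear combinations of the Schur
functions $s_\lambda(M)$.
\item[iii)] If $3\le\ell<\infty$, the values $4$ and $6$ included, then
for some $K$
\begin{equation}\label{monic}
\sum_{i=0}^{K}(-q)^i\,M^{\overline{K-i}}\,a_i(M)=0,\qquad a_0(M)=1,
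\end{equation}
where $a_i(M)$ is the R-trace over the image of the $i$-th
antisymmetrizer. For $\ell\ne4,6$ there is a monic identity of order
\begin{equation}\label{order}
|m-n|+\ell\min\{m,n\}.
\end{equation}
For the standard $GL(m|n)$ R-matrix no monic identity over the extended
characteristic subalgebra has smaller order.
\end{itemize}}

Parts i) and iii) together cover all values of $q$. For $\ell=\infty$
part i) is the theorem of \cite{GPS} combined with \cite{Dav,Hai}, and
the theorem of \cite{GPS} is used in our proof. Part iii) says that at
these roots of unity a quantum supermatrix is integral over its
invariants.

The main step is Theorem \ref{source}: for $\ell\ne4,6$ \emph{every}
complex Hecke R-matrix, skew-invertible or not, satisfies the
one-dimensional source condition. This answers Skryabin's question over
$\C$ for these $\ell$. In particular, his theorems on Koszulness and on
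Hilbert series \cite{Sk1,Sk2} hold for these $\ell$ with no further
assumption.

For $\ell=4,6$ Theorem \ref{source} is false, but the counterexamples we
know are not skew-invertible (Remark \ref{except}). We have not decided
whether skew-invertible ones exist, so for these two orders we obtain
(\ref{monic}) and not the bound $N$. The same two orders appear in
Lechner's classification of unitary Hecke R-matrices \cite{Le}.

Section \ref{s2} collects what is needed about Hecke algebras. In section
\ref{s3} the Schur functions are defined for all $q$, and matrix
identities are reduced to statements about Hecke modules. Section
\ref{s4} analyses the modules $V^{\ot k}$ at roots of unity. The Theorem
is proved in section \ref{s5}.

\section{Hecke algebras at roots of unity}\label{s2}

\subsection{Young diagrams and cores}

We follow the notation of \cite{Mac}. The algebra of symmetric functions
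over $\C$ is denoted by $\Sym$, the number of standard tableaux of shape
$\lambda$ by $d_\lambda$, and the content of a node by $\ct$. For
$x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_n)$ let $f\mapsto f(x|y)$ be the
homomorphism with $p_k(x|y)=\sum x_i^k-\sum(-y_j)^k$. The
\emph{$(m|n)$-hook} is the set of diagrams with $\lambda_{m+1}\le n$.

By \cite{BR}, $s_\lambda(x|y)=0$ outside the hook. Inside it these
polynomials are linearly independent and have non-negative coefficients.
For $\lambda\supset(n^m)$ in the hook,
\begin{equation}\label{BR}
s_\lambda(x|y)=\prod_{i,j}(x_i+y_j)\;
s_{(\lambda_1-n,\dots,\lambda_m-n)}(x)\;
s_{(\lambda'_1-m,\dots,\lambda'_n-m)}(y).
\end{equation}

The integers $\lambda_i-i$, $i\ge1$, are the \emph{beads} of $\lambda$,
and the other integers are its \emph{gaps}. Nodes correspond to pairs
gap $<$ bead. The bead determines the row, the gap determines the column,
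and their difference is the hook length. Moving a bead from $p$ to a gap
$p'>p$ adds a ribbon, formed by the first nodes outside $\lambda$ on the
diagonals of contents $p+1,\dots,p'$.

For finite $\ell$, ``core'' means $\ell$-core and $\Omega$ is the group of
$\ell$-th roots of unity. Call $\lambda$ \emph{special} if, whenever
$\ell$ divides the hook length of a node, it divides all hook lengths in
the row of that node or all hook lengths in its column.

\begin{lem}\label{core}
Let $3\le\ell<\infty$ and $m+n\ge1$. Define $\kappa=\kappa(m|n)$ in the
$(m|n)$-hook by
$$
\kappa_i=n+(\ell-1)(m-i)+1\quad(i\le m),\qquad
\kappa'_j=m+(\ell-1)(n-j+1)\quad(j\le n).
$$
\begin{itemize}
\item[a)] $\kappa$ is a core with $m+(\ell-1)n$ rows. The polynomial
$s_\kappa(x|y)$ is a product of factors $x_i$, $y_j$, $x_i+y_j$,
$x_i-\omega x_{i'}$, $y_j-\omega y_{j'}$ with $1\ne\omega\in\Omega$.
\item[b)] The diagrams in the hook with core $\kappa$ are given by
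$\lambda_i=\kappa_i+\ell\xi_i$ $(i\le m)$ and
$\lambda'_j=\kappa'_j+\ell\eta_j$ $(j\le n)$, where $\xi,\eta$ are
partitions with at most $m$ and $n$ parts. They are special, and
\begin{equation}\label{fact}
s_\lambda(x|y)=s_\kappa(x|y)\,s_\xi(x_1^\ell,\dots,x_m^\ell)\,
s_\eta(y_1^\ell,\dots,y_n^\ell).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
For $\lambda\supset(n^m)$ in the hook put $u_i=\lambda_i-i+1$ and
$v_j=j-\lambda_j'$. For the diagrams listed in b) we have $u_i\equiv b+1$
and $v_j\equiv b$ modulo $\ell$, where $b=n-m+1$. So the hook lengths
$u_i-v_j$ in the rectangle $(n^m)$ are $\equiv1$. To the right of the
rectangle hook lengths are constant modulo $\ell$ along columns, and
below it along rows. Hence these diagrams are special. The diagram
$\kappa$ has no hook length divisible by $\ell$, and the others arise
from it by adding strips of length $\ell$.

Conversely, up to a term depending only on $m$ and $n$,
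$$
(z-1)\sum_{\square\in\lambda}z^{\ct\square}=\sum_i z^{u_i}-\sum_j z^{v_j}.
$$
Modulo $z^\ell-1$ the left side depends only on the core. If the core is
$\kappa$, the right side is therefore $mz^{b+1}-nz^b$, which forces
$u_i\equiv b+1$ and $v_j\equiv b$. The formulae for the Schur polynomials
follow from (\ref{BR}) and the bialternant formula.
\end{proof}

\subsection{Specht modules, blocks and lifts}

The algebra $\cH_k=\cH_k(q)$ has generators
$\sigma_1,\dots,\sigma_{k-1}$ obeying the braid relations and
$(\sigma_i-q)(\sigma_i+q^{-1})=0$. It has the standard basis $\sigma_w$,
$w\in S_k$. Its \emph{trivial} and \emph{sign} modules are given by
$\sigma_i\mapsto q$ and $\sigma_i\mapsto-q^{-1}$. With $|w|$ the length
of $w$, put
$$
\mathsf s_k=\sum_w q^{|w|}\sigma_w,\qquad
\as_k=\sum_w(-q)^{-|w|}\sigma_w,\qquad
J_1=1,\quad J_{i+1}=\sigma_iJ_i\sigma_i .
$$
Replacing $q$ by $-q^{-1}$ leaves $\cH_k$ and $\ell$ unchanged and
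transposes all diagrams.

We write $h\ot h'$ for the embedding
$\cH_a\ot\cH_b\subset\cH_{a+b}$. Let $\cO=\C[[\epsilon]]$ and
$\K=\C((\epsilon))$. To \emph{lift} means to pass to the Hecke algebra
over $\cO$ with parameter $q+\epsilon$. That algebra is semisimple over
$\K$. The following facts are known; see \cite{Ma} where no other
reference is given.

\smallskip
(H1) The Specht modules $S^\lambda$ are defined over $\Z[q^{\pm1}]$. Their
characters satisfy
$\chi^\lambda(h\ot h')=\sum_\nu\chi^{\lambda/\nu}(h)\chi^\nu(h')$.
Put $\ch h=\sum_\lambda\chi^\lambda(h)s_\lambda$. By \cite{Ram}, every
$\ch h$ is a polynomial in the functions
$c_k=\ch(\sigma_{k-1}\cdots\sigma_1)$, and
\begin{equation}\label{Ram}
1+(q-q^{-1})\sum_{k\ge1}c_kz^k=\exp\sum_{k\ge1}(q^k-q^{-k})\,p_k\,z^k/k .
\end{equation}
For $q=\pm1$ one has $c_k=q^{k-1}p_k$. For finite $\ell$, $\ch h$ is thus
a polynomial in the $p_k$ with $\ell\nmid k$.

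(H2) Symmetric polynomials in the $J_i$ are central and act on
$S^\lambda$ by evaluation at the numbers $q^{2\ct\square}$. Let $\ell$ be
finite. The blocks of $\cH_k$ correspond to cores. We denote by
$\eps_{\kappa,w}\in\cH_{|\kappa|+\ell w}$ the central idempotent of the
core $\kappa$. For generic $u\in\C$ it is the spectral projector of
$\prod_i(u-J_i)$ for the eigenvalue
$(u^\ell-1)^w\prod_{\square\in\kappa}(u-q^{2\ct\square})$, and it lifts to
a central idempotent. Blocks with $w=0$ are matrix algebras. The algebra
$\cH_k$ is symmetric. The projective cover $P(L)$ of a simple module $L$
has the character $\sum_\lambda[S^\lambda:L]\chi^\lambda$, and so does its
lift.

(H3) Let $3\le\ell<\infty$. Then $S^\lambda$ is simple for special
$\lambda$ \cite{Fa}, and $S^\lambda\cong S^\mu$ only for $\lambda=\mu$
\cite{DJ}.

(H4) For finite $\ell$, every $\cH_k$-module is a direct summand of the
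module induced from its restriction to
$\cH_\ell^{\ot\lfloor k/\ell\rfloor}$. This is Du's theorem \cite{Du}; see
also \cite[Theorem 2.11]{No}.

(H5) Call a module \emph{admissible} if it is a direct summand of a sum of
modules induced from one-dimensional modules of parabolic subalgebras.
This class is stable under parabolic restriction. An admissible module
$Y$ lifts to a lattice $\widetilde Y$ of the same form; for $\ell=2$ one
induces from trivial modules only. For such lattices $\Hom$ commutes with
reduction modulo $\epsilon$ \cite[Lemma 2.1]{Sk2}.

\smallskip
The next lemma is a concrete form of the Brauer correspondence of blocks.

\begin{lem}\label{cong}
Let $\ell<\infty$ and let $Y$ be an $\cH_{\ell+k}$-module. Let
$\ft\subset\End_{\cH_\ell}Y$ be the ideal of maps that factor through a
projective $\cH_\ell$-module. Then $J_{\ell+i}\equiv1\ot J_i$ modulo
$\ft$. If $k=|\kappa|+\ell w$, then also
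\begin{equation}\label{brauer}
\eps_{\kappa,w+1}\,(\eps_{\emptyset,1}\ot1)\equiv
\eps_{\emptyset,1}\ot\eps_{\kappa,w}\pmod{\ft}.
\end{equation}
\end{lem}

\begin{proof}
For $1\le i\le\ell$ put $b_i=\sigma_i\cdots\sigma_{\ell-1}$, and let
$b_i^*$ be the reversed product. Then
$J_{\ell+1}-1=(q-q^{-1})\sum_ib_i\sigma_\ell b_i^*$. This sum is the
composition of the $\cH_\ell$-linear maps
$$
Y\to\cH_\ell\ot_{\cH_{\ell-1}}Y\to Y,\qquad
v\mapsto\sum_i b_i\ot b_i^*v,\qquad h\ot v\mapsto h\sigma_\ell v .
$$
The first map is the unit of the adjunction between restriction and
induction. The middle module is projective because $\cH_{\ell-1}$ is
semisimple. So $J_{\ell+1}\equiv1$, and the recursion for $J_i$ gives the
first claim.

Consequently $\prod_{i\le\ell+k}(u-J_i)$ is congruent to
$\prod_{i\le\ell}(u-J_i)\ot\prod_{i\le k}(u-J_i)$. Congruent elements have
congruent spectral projectors, and (\ref{brauer}) follows from (H2).
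\end{proof}

\section{The quantum matrix algebra for arbitrary $q$}\label{s3}

\subsection{R-matrix representations}

Let $\dim V=N$. A \emph{Hecke R-matrix} is an operator
$R\in\End V^{\ot2}$ such that $\sigma_i\mapsto R_i$ defines
representations $\rho$ of the algebras $\cH_k$ on $V^{\ot k}$. Let
$\cZ_k$ be the commutant of $\rho(\cH_k)$. Note that
$\cZ_{a+b}\subset\cZ_a\ot\cZ_b$. The spaces
$$
\Gamma^k=\{v\in V^{\ot k}:\ R_iv=qv\ \text{for all }i\},\qquad
A^k=\as_kV^{\ot k}
$$
are $\cZ_k$-submodules.

The \emph{standard} $GL(m|n)$ R-matrix acts on the superspace $W$ with
even basis vectors $v_1,\dots,v_m$ and odd ones $v_{m+1},\dots,v_{m+n}$.
For $i\ne j$ it sends $v_i\ot v_j$ to $(-1)^{|v_i||v_j|}v_j\ot v_i$, plus
$(q-q^{-1})v_i\ot v_j$ if $i>j$. It multiplies $v_i\ot v_i$ by $q$ for
even $v_i$ and by $-q^{-1}$ for odd $v_i$. The weight spaces of
$W^{\ot k}$ are induced from one-dimensional modules. Therefore
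\begin{equation}\label{std}
\Tr\bigl(\tau^{\ot k}\rho_W(h)\bigr)=(\ch h)(x|y),\qquad
\tau=\mathrm{diag}(x,y).
\end{equation}

\subsection{Definition and homogeneous components}

We keep the setting of \cite[section 3]{GPS}. Thus $R$ and $F$ are
strictly skew-invertible solutions of the braid relation,
$F^{-1}R^{-1}F$ is skew-invertible, and
$$
R_1F_2F_1=F_2F_1R_2,\qquad R_2F_1F_2=F_1F_2R_1 .
$$
The algebra $\cM(R,F)$ is generated by the entries of $M$, subject to
$$
R_1M_{\overline1}M_{\overline2}=M_{\overline1}M_{\overline2}R_1,\qquad
M_{\overline1}=M_1,\quad M_{\overline{k+1}}=F_kM_{\overline k}F_k^{-1}.
$$
Put $\bM_k=M_{\overline1}\cdots M_{\overline k}$. The R-trace is
$\Tr_RX=\Tr(DX)$ with the invertible matrix $D=D^R$. The matrix powers are
$$
M^{\overline0}=I,\qquad
M^{\overline k}=\Tr_{R(2\dots k)}(\bM_kR_{k-1}\cdots R_1).
$$
We use the following facts from \cite[sections 3.2, 3.5]{GPS}, none of
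which involves $q$:
\begin{itemize}
\item $D^{\ot k}\in\cZ_k$;
\item $\Tr_{R(2)}(F_1X_1F_1^{-1})=I\Tr_RX$;
\item the map $\phi(X)=\Tr_{R(2)}(F_1X_1F_1^{-1}R_1)$ is invertible, and
$M^{\overline{k+1}}=M\phi(M^{\overline k})$.
\end{itemize}

Let $\bF:V^{\ot b}\ot V^{\ot a}\to V^{\ot a}\ot V^{\ot b}$ be the cabling
of $F$; for $a=1$ it is $F_1\cdots F_b$. For a matrix $X$ on $V^{\ot b}$
put $X^{\uparrow a}=\bF(X\ot1)\bF^{-1}$. Then
$M_{\overline i}^{\uparrow a}=M_{\overline{i+a}}$ and
$R_i^{\uparrow a}=R_{i+a}$. Iterating the second fact above gives
\begin{equation}\label{shift}
\Tr_{R(a+1\dots a+b)}X^{\uparrow a}=I\,\Tr_{R(1\dots b)}X .
\end{equation}

Let $P$ be the flip. Skew-invertibility of $F$ means that the partial
transpose of $PF$ is invertible. The same then holds for $\bF$, whose
partial transpose is a product of such factors. Equivalently,
\begin{equation}\label{bij}
\End V^{\ot a}\ot\End V^{\ot b}\to\End V^{\ot(a+b)},\qquad
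X\ot X'\mapsto X\,X'^{\uparrow a}
\end{equation}
is a bijection.

\begin{lem}\label{dual}
For each $g\in\cZ_k$ there is a unique linear form $\langle\cdot,g\rangle$
on the degree $k$ component of $\cM(R,F)$ which sends $D^{\ot k}\bM_k$ to
$g$. Every linear form on that component arises in this way.
\end{lem}

\begin{proof}
Let $X,X'$ be matrices over the free algebra. By (\ref{bij}), the entries
of $XX'^{\uparrow a}$ span the same space as the products of an entry of
$X$ with an entry of $X'$. Hence the entries of $\bM_k$ form a basis in
degree $k$ of the free algebra. For the same reason the ideal of
relations is spanned in degree $k$ by the entries of the matrices
$$
\bM_{i-1}\,[R_1,\bM_2]^{\uparrow(i-1)}\,\bM_{k-i-1}^{\uparrow(i+1)}
=[R_i,\bM_k].
$$
Finally, $D^{\ot k}$ is an invertible element of $\cZ_k$.
\end{proof}

\subsection{Extended characteristic subalgebra and Schur functions}

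For a $\cZ_k$-submodule $U\subset V^{\ot k}$ choose any linear projector
$\Pi_U$ onto $U$ and put
$$
\chi_U(M)=\Tr_{R(1\dots k)}(\bM_k\Pi_U).
$$
Then $\langle\chi_U(M),g\rangle=\Tr(g|U)$, so the choice of $\Pi_U$ is
irrelevant.

\begin{pred}\label{char}
One has $\chi_{U'}(M)\chi_U(M)=\chi_{U'\ot U}(M)=\chi_{U\ot U'}(M)$.
\end{pred}

\begin{proof}
Let $U'\subset V^{\ot a}$ and $U\subset V^{\ot b}$. By compatibility,
$\bF$ is the flip composed with an element of $\cZ_b\ot\End V^{\ot a}$. So
$\Pi_U^{\uparrow a}$ is a projector onto $V^{\ot a}\ot U$. If an operator
has its image in $V^{\ot a}\ot U$, its partial trace over $V^{\ot b}$
depends only on its restriction to that subspace. Hence (\ref{shift})
gives
\begin{equation}\label{shiftU}
\Tr_{R(a+1\dots a+b)}\bigl(\bM_b^{\uparrow a}(1\ot\Pi_U)\bigr)
=I\,\chi_U(M),
\end{equation}
and the first equality follows. The second holds because the cabling of
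$R$ is a $\cZ_{a+b}$-isomorphism $U'\ot U\to U\ot U'$.
\end{proof}

The elements $\chi_U(M)$ thus span a commutative algebra, the
\emph{extended characteristic subalgebra}. It contains the elements
$\Tr_R(\bM_k\rho(h))$ that span the characteristic subalgebra of
\cite{GPS}, as one sees by taking for $U$ the generalized eigenspaces of
$\rho(h)$. For $\ell=\infty$ the two algebras coincide.

Define a homomorphism $f\mapsto f(M)$ on $\Sym$ by
$h_k(M)=\chi_{\Gamma^k}(M)$; a similar homomorphism into a Grothendieck
ring is used in \cite{Sk2}. This defines the \emph{Schur functions}
$s_\lambda(M)$ for all $q$. For $\ell=\infty$ they are those of \cite{GPS},
by Young's rule. We also put $a_k(M)=\chi_{A^k}(M)$.

\subsection{Identities among matrix powers}

\begin{pred}\label{crit}
Fix $K$, numbers $b_s$, and $\cZ_{K-j_s}$-submodules
$U_s\subset V^{\ot(K-j_s)}$. The identity
$\sum_sb_sM^{\overline{j_s}}\chi_{U_s}(M)=0$ holds if and only if
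$$
\sum_sb_s\Tr\bigl(XR_{j_s}\cdots R_1\,\big|\,V^{\ot(j_s+1)}\ot U_s\bigr)=0
\qquad\text{for all }X\in\End V\ot\cZ_K .
$$
In particular, its validity does not depend on $F$.
\end{pred}

\begin{proof}
Apply $\phi$ to the identity. By (\ref{shift}) and (\ref{shiftU}),
$$
\phi(M^{\overline j})\,\chi_U(M)=\Tr_{R(2\dots K+1)}
\bigl(\bM_K^{\uparrow1}R_j\cdots R_1(1\ot\Pi_U)\bigr).
$$
Multiply by $u\in\End V$, take the trace, and apply a linear form from
Lemma \ref{dual}. The result is the stated sum for
$X=(u\ot D^{\ot K})g^{\uparrow1}$, where $g\in\cZ_K$ is arbitrary. These
operators commute with $R_2,\dots,R_K$. By (\ref{bij}) and a count of
dimensions they span $\End V\ot\cZ_K$.
\end{proof}

The next statement is the Cayley-Hamilton-Newton recursion of \cite{IOP},
arranged so that no $q$-number is inverted.

\begin{pred}\label{CHN}
If $A^{K+1}=0$, then (\ref{monic}) holds.
\end{pred}

\begin{proof}
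Put $G_j=V^{\ot j}\ot A^{K+1-j}$, so that $G_j\subset G_{j+1}$. Define
$\mathsf m_K=1$ and $\mathsf m_j=1-q^{-1}\mathsf m_{j+1}R_{j+1}$. The
decomposition of the antisymmetrizer over cosets gives
$\mathsf m_jG_{j+1}=G_j$. For $X\in\End V\ot\cZ_K$ let
$$
T_j=\Tr(X\mathsf m_jR_j\cdots R_1\,|\,G_{j+1}),\qquad
\Xi_j=\Tr(XR_j\cdots R_1\,|\,G_{j+1}).
$$
The operator $X\mathsf m_{j+1}R_{j+1}\cdots R_1$ maps $G_{j+2}$ into
$G_{j+1}$, so it has the same trace on both spaces. Hence
$T_j=\Xi_j-q^{-1}T_{j+1}$ for $j<K$, and $T_K=\Xi_K$. Since $G_0=0$, we
get $0=T_0=\sum_j(-q)^{-j}\Xi_j$. Now apply Proposition \ref{crit}.
\end{proof}

\section{Tensor powers of a Hecke R-matrix}\label{s4}

In this section $R$ is any Hecke R-matrix; skew-invertibility is not
assumed.

\subsection{The character}

Let $\theta:\Sym\to\C$ be the homomorphism with $\theta(e_k)=\dim A^k$. It
takes integer values on the $s_\lambda$ and the $p_k$.

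\begin{lem}\label{schur}
Suppose that $h\in\cH_k$ has a lift $\tilde h$ commuting with $\as_p\ot1$.
Then
$$
\Tr\bigl(\rho(h)\,|\,A^p\ot V^{\ot(k-p)}\bigr)=
\sum_{\lambda\vdash k}\theta(s_\lambda)\,
\Tr\bigl(\tilde h\,|\,(\as_p\ot1)S^\lambda_\K\bigr)\bmod\epsilon .
$$
In particular, $\Tr\rho(h)=\theta(\ch h)$ for all $h$.
\end{lem}

\begin{proof}
For a composition $\mu$ of $k$ put
$\as_\mu=\as_{\mu_1}\ot\as_{\mu_2}\ot\cdots$. As $\cH_k$ is
self-injective, every homomorphism of right modules
$\as_\mu\cH_k\to\as_\nu\cH_k$ is a left multiplication. So the $q$-Schur
algebra $\End_{\cH_k}(\bigoplus_\mu\as_\mu\cH_k)$ acts on
$\bigoplus_\mu\as_\mu V^{\ot k}$.

The Weyl modules are reductions of lattices in
$\bigoplus_\mu\as_\mu S^\lambda_\K$, and they form a basis of the
Grothendieck group \cite[chapter 4]{Ma}. Their weight spaces have
dimensions $\langle e_\mu,s_\lambda\rangle$, while
$\dim\as_\mu V^{\ot k}=\theta(e_\mu)$. So the coefficients of our module in
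this basis are the numbers $\theta(s_\lambda)$. Take the trace of $h$ on
the weight space $\mu=(p,1^{k-p})$.
\end{proof}

\begin{pred}\label{alpha}
Let $\ell<\infty$. There is a unique finite multiset $\alpha$ of non-zero
complex numbers which contains no full orbit $\Omega a$ and satisfies
$\theta(p_k)=p_k(\alpha)$ for $\ell\nmid k$. Its multiplicities have the
property
\begin{equation}\label{mono}
\mult(a)>\mult(\omega a)\ \Longrightarrow\ \re a>\re(\omega a)
\qquad(\omega\in\Omega).
\end{equation}
\end{pred}

\begin{proof}
The partial traces $X_k=\Tr_{(2\dots k)}(R_{k-1}\cdots R_1)\in\End V$ obey
the linear recursion $X_{k+1}=\Tr_{(2)}((1\ot X_k)R_1)$, and
$\Tr X_k=\theta(c_k)$. So $\theta$ sends the series (\ref{Ram}) to a
rational function $Q(z)$, and $\prod_{\omega\in\Omega}Q(\omega z)=1$. The
orders of $Q$ along each $\Omega$-orbit therefore add up to zero. Hence
$$
Q(z)=\prod_a\Bigl(\frac{1-q^{-1}az}{1-qaz}\Bigr)^{\mult(a)}
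$$
for a finitely supported integer function $\mult$, unique up to a constant
on each orbit. We normalize its minimum on each orbit to be zero. This
gives $\alpha$. By (H1), $\Tr\rho(h)=(\ch h)(\alpha)$, and
$p_1(\alpha)=N$.

Let $r=|\alpha|$ and $\omega=q^{2s}\ne1$. Macdonald's operator
\cite[VI.3]{Mac}
$$
\mathsf Df=\sum_{i=1}^r\prod_{j\ne i}
\frac{\omega\alpha_i-\alpha_j}{\alpha_i-\alpha_j}\,
f(\alpha_1,\dots,\omega\alpha_i,\dots,\alpha_r)
$$
multiplies $s_\lambda$ by
$$
\sum_i\omega^{\lambda_i+r-i}=\sum_i\omega^{r-i}+
\omega^{r-1}(\omega-1)\sum_{\square\in\lambda}\omega^{\ct\square}.
$$
Since $p_1^k=\sum d_\lambda s_\lambda$, the value $(\mathsf Dp_1^k)(\alpha)$
is a fixed linear combination of $N^k$ and
$\Tr\rho(J_1^s+\dots+J_k^s)$. The eigenvalues of $J_1^s+\dots+J_k^s$ have
modulus at most $k$. Thus $(\mathsf Dp_1^k)(\alpha)=O(kN^k)$.

On the other hand,
$$
(\mathsf Dp_1^k)(\alpha)=\frac1{\omega-1}\sum_{a\ne0}
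\mathop{\rm Res}_{w=a}\ \prod_{j=1}^r\frac{\omega w-\alpha_j}{w-\alpha_j}\,
\bigl(N+(\omega-1)w\bigr)^k\,\frac{dw}w .
$$
This is clear for distinct $\alpha_j$ and extends by continuity. The
product has a pole at $a$ exactly when $\mult(a)>\mult(\omega a)$. If
$N+(\omega-1)a\ne0$, such a pole contributes a non-zero polynomial in $k$
times $(N+(\omega-1)a)^k$, and different poles give different bases. The
growth bound forces $|N+(\omega-1)a|\le N$ at every pole. This implies
$\re((\omega-1)a)<0$.
\end{proof}

\begin{cor}\label{xy}
Let $3\le\ell<\infty$ and $\ell\ne4,6$. There are $x\in\C^m$ and
$y\in\C^n$ such that $\Tr\rho(h)=(\ch h)(x|y)$ for all $h$, and such that
none of the factors in Lemma \ref{core}a) vanishes.
\end{cor}

\begin{proof}
The multiset $\alpha$ is the union of its non-empty \emph{level sets}
$\{a\in\Omega a_0:\mult(a)\ge c\}$, $c\ge1$. By (\ref{mono}), each level
set is a proper arc of consecutive vertices of the regular polygon
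$\Omega a_0$. The numbers $\theta(p_k)$ are integers and $\alpha$ is
unique, so every field automorphism of $\C$ permutes the level sets.

Suppose that a level set has $j$ points, $2\le j\le\ell-2$, and let
$\zeta=e^{2\pi i/\ell}$. The only rotations in $\Omega$ that move exactly
one point out of an arc of this size are $\zeta^{\pm1}$. Hence every
automorphism sends $\zeta$ to $\zeta^{\pm1}$. As $\ell\ge4$, this means
that $\ell=4$ or $6$.

So each level set is a single point $x_i$ or the complement of a single
point $-y_j$ in an orbit. Then $p_k(\alpha)=p_k(x|y)$ for $\ell\nmid k$.
By (\ref{mono}), each $x_i$ and each $y_j$ is the unique point of largest
real part in its orbit. In particular these real parts are positive, and
none of the factors vanishes.
\end{proof}

\subsection{The $\ell$-th tensor power}

\begin{pred}\label{ell}
If $\ell<\infty$ and $\ell\ne4,6$, then $V^{\ot\ell}$ is a direct sum of
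one-dimensional and projective $\cH_\ell$-modules.
\end{pred}

For $\ell=2$ this is true of every module over
$\cH_2=\C[\sigma]/(\sigma-q)^2$. For $\ell\ge3$ take $m,n,x,y$ from
Corollary \ref{xy} and put
$$
\kappa=\kappa(m|n),\qquad Y=V^{\ot\ell},\qquad
X=\eps_{\kappa,0}V^{\ot|\kappa|}.
$$
Then $\dim X=d_\kappa s_\kappa(x|y)\ne0$.

\begin{proof}[Proof for $\ell\ge5$]
The non-principal blocks of $\cH_\ell$ are matrix algebras, so it suffices
to treat $Y_0=\eps_{\emptyset,1}Y$. The $\cH_\ell$-module $Y_0\ot X$ is a
non-zero multiple of $Y_0$. Split it as $Y'\oplus Y''$, the image and the
kernel of $\eps_{\kappa,1}$. By (\ref{brauer}) the identity map of $Y''$
factors through a projective module, so $Y''$ is projective.

The module $Y'$ is contained in $\eps_{\kappa,1}(Y\ot X)$. The character
of the latter is
$d_\kappa\sum_\lambda s_\lambda(x|y)\chi^{\lambda/\kappa}$, summed over the
diagrams $\lambda$ in the hook with core $\kappa$ and size
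$|\kappa|+\ell$. By Lemma \ref{core}b), each such $\lambda/\kappa$ is a
single row or a single column. So all composition factors of $Y'$ are
one-dimensional.

The subalgebra generated by $\sigma_i,\sigma_{i+1}$ is isomorphic to
$\cH_3$, which is semisimple. Hence $\sigma_i=\sigma_{i+1}$ on $Y'$ for
all $i$, and $Y'$ is a sum of one-dimensional modules. The Krull-Schmidt
theorem finishes the proof.
\end{proof}

For $\ell=3$ the trivial and the sign module have non-split extensions,
and these must be excluded separately. We use subquotients of the kind
``invariants modulo norms'', familiar from the Frobenius functor on
symmetric tensor categories \cite{CEO}.

Let $\Pi_+$ and $\Pi_-$ be the eigenprojectors of $\sigma_1\in\cH_3$ for
$q$ and $-q^{-1}$. Let $\beta\in\cH_6$ be $q^{-9}$ times the positive braid
that exchanges two triples of strands. Let $\ft\subset\cZ_3$ be the ideal
of maps factoring through projective modules. Invariants of a projective
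module lie in the image of $\mathsf s_3$, so
$\ft\,\Gamma^3\subset\mathsf s_3Y$.

\begin{lem}\label{three}
Let $\ell=3$. Let $B''\subset B'\subset\Pi_\pm Y$ be $\cZ_3$-submodules
such that $\ft$ annihilates $B=B'/B''$. Then $\beta$ defines an action of
$S_t$ on $B^{\ot t}$. In the case of $\Pi_+$ the antisymmetrizer of
$S_{m+1}$ acts by zero. In the case of $\Pi_-$ the symmetrizer of
$S_{n+1}$ acts by zero.
\end{lem}

\begin{proof}
Since $\beta(h\ot h')=(h'\ot h)\beta$, the operator $\rho(\beta)$ is the
flip of $Y\ot Y$ composed with an element of $\cZ_3\ot\cZ_3$. So it acts on
$B\ot B$. We have $q^{18}=1$, and hence
$\beta^2=J_4J_5J_6\,(1\ot J_1J_2J_3)^{-1}$. By Lemma \ref{cong} this acts
on $B\ot B$ as the identity. We thus get an action of $S_t$.

Replacing $q$ by $-q^{-1}$ exchanges $\Pi_+$ with $\Pi_-$, $m$ with $n$,
and $\beta$ with $-\beta$. It is therefore enough to treat $\Pi_+$. Put
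$t=m+1$ and define two elements of $\cH_{3t+|\kappa|}$.
\begin{itemize}
\item $\mathsf A=\sum_{w\in S_t}(-1)^{|w|}\beta_w$, where $\beta_w$ is the
product of copies of $\beta$ along a reduced word for $w$. It acts on the
first $t$ triples of strands.
\item $E$ is the product of the projectors $\Pi_+$ on each of these
triples and of the idempotents $\eps_{\kappa,i}$, $0\le i\le t$, placed on
the last $|\kappa|+3i$ strands. These factors commute, so $E^2=E$.
\end{itemize}
Each $\eps_{\kappa,i}$ acts as an element of
$\cZ_3^{\ot t}\ot\cZ_{|\kappa|}$, so it acts on the subquotient
$B^{\ot t}\ot X$. For $\ell=3$ we have $\eps_{\emptyset,1}=1$. By
(\ref{brauer}), $\eps_{\kappa,i}$ and $\eps_{\kappa,i-1}$ then act on this
subquotient in the same way. Hence $E$ acts on it as the identity, and
$E\mathsf AE$ acts as the antisymmetrizer of $S_t$.

Now apply this to the standard R-matrix on $W$, with
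$B_W=\Gamma^3/\mathsf s_3W^{\ot3}$ and
$X_W=\eps_{\kappa,0}W^{\ot|\kappa|}$. The weight spaces of $W^{\ot3}$ other
than the lines $\C v_i^{\ot3}$ are projective. So $B_W$ has the basis
$v_i^{\ot3}$, $i\le m$. The operator $\beta$ permutes the tensor factors
of $B_W\ot B_W$. Since $t>m$, the element $\mathsf A$ kills
$B_W^{\ot t}$.

We next compute the rank of $\rho_W(E)$. By (H1), $\ch E$ is a sum over
chains of $t$ extensions of $\kappa$ by three nodes, all with core
$\kappa$. By Lemma \ref{core}b), inside the hook each extension is a row
or a column. The trace of $\Pi_+$ is $1$ on a row and $0$ on a column.
From (\ref{fact}) and Pieri's rule we get, as polynomials in $x$ and $y$,
$$
(\ch E)(x|y)=d_\kappa\,s_\kappa(x|y)\,(x_1^3+\dots+x_m^3)^t .
$$
By (\ref{std}) the rank of $\rho_W(E)$ is $m^t\dim X_W$. This is the
dimension of the subquotient $B_W^{\ot t}\ot X_W=\mathcal U'/\mathcal U''$,
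on which $E$ is the identity. So the image of $\rho_W(E)$ lies in
$\mathcal U'$ and $E$ kills $\mathcal U''$. As
$\mathsf A\,\mathcal U'\subset\mathcal U''$, we obtain
$\rho_W(E\mathsf AE)=0$.

By (\ref{std}) and Corollary \ref{xy}, all positive powers of
$\rho(E\mathsf AE)$ now have trace zero. So this operator is nilpotent. On
$B^{\ot t}\ot X$ it is a multiple of an idempotent, hence zero there.
Since $X\ne0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ell} for $\ell=3$]
The algebra $\cH_3$ has two uniserial projective modules of length three.
Its other indecomposable modules are the two one-dimensional modules and
their two non-split extensions. By the symmetry $q\mapsto-q^{-1}$ it
suffices to exclude the extension $U$ with trivial socle.

Put $f=\Pi_+\sigma_2\Pi_-$. Then $fU$ is the socle of $U$, and
$\mathsf s_3U=0$. So if $U$ is a summand of $Y$, the space
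$$
B_+=(fY\cap\Gamma^3)/(fY\cap\mathsf s_3Y)
$$
is non-zero. It is annihilated by $\ft$. The preimages of its numerator
and denominator under $f:\Pi_-Y\to fY$ define a subquotient $B_-$ of
$\Pi_-Y$. The map $f$ induces a $\cZ_3$-isomorphism $B_-\to B_+$, and
$f\ot f$ commutes with $\beta$.

By Lemma \ref{three}, every irreducible constituent of the $S_t$-module
$B_+^{\ot t}\cong B_-^{\ot t}$ has at most $m$ rows and at most $n$
columns. For $t>mn$ this gives $B_+^{\ot t}=0$, a contradiction.
\end{proof}

\subsection{The bi-rank}

\begin{teor}\label{source}
Let $R$ be any Hecke R-matrix with $\ell\ne4,6$. Then all the modules
$V^{\ot k}$ are admissible; that is, $R$ satisfies the one-dimensional
source condition. There are positive numbers
$x_1,\dots,x_m,y_1,\dots,y_n$, with $m+n\le N$, such that the multiplicity
of $S^\lambda_\K$ in the lift of $V^{\ot k}$ is $n_\lambda=s_\lambda(x|y)$.
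\end{teor}

The pair $(m|n)$ is the \emph{bi-rank} of $R$. Thus $n_\lambda>0$ exactly
when $\lambda$ lies in the $(m|n)$-hook. Once admissibility is known, the
rest of the theorem follows the argument of \cite{Dav,Hai,Sk2}, which we
include.

\begin{proof}
For $\ell=\infty$ every module is projective. For finite $\ell$, the
restriction of $V^{\ot k}$ to $\cH_\ell^{\ot w}$ is a multiple of
$(V^{\ot\ell})^{\ot w}$. It is admissible by Proposition \ref{ell}, and
(H4) shows that $V^{\ot k}$ is admissible.

Let $\widetilde Y$ be the lift of $V^{\ot k}$. By (H5), each $g\in\cZ_k$
lifts to an endomorphism $\tilde g$ of $\widetilde Y$. Put
$$
\psi_\lambda(g)=\Tr\bigl(\tilde g\,|\,\Hom(S^\lambda_\K,\widetilde Y_\K)
\bigr)\bmod\epsilon .
$$
This does not depend on the choice of $\tilde g$, and
$\psi_\lambda(1)=n_\lambda$. By (H5), invariants of parabolic subalgebras
commute with reduction. Young's rule therefore gives
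\begin{equation}\label{psi}
\Tr(g\,|\,\Gamma^{\mu_1}\ot\Gamma^{\mu_2}\ot\cdots)
=\sum_\lambda\langle h_\mu,s_\lambda\rangle\psi_\lambda(g),\qquad
\Tr(g\rho(h))=\sum_\lambda\chi^\lambda(h)\psi_\lambda(g).
\end{equation}
In particular, the homomorphism $h_k\mapsto\dim\Gamma^k$ sends $s_\lambda$
to $n_\lambda\ge0$. By the theorem of Aissen, Schoenberg, Whitney and
Edrei \cite{Ed},
$$
\sum_k\dim\Gamma^k\,z^k=e^{cz}\prod_j(1+y_jz)\Big/\prod_i(1-x_iz)
$$
with $c\ge0$ and summable families of positive numbers $x_i,y_j$.

If $c>0$ or one of the families is infinite, then $n_\lambda\ge1$ for all
$\lambda$. This would give $N^k\ge\sum d_\lambda\ge\sqrt{k!}$ for all $k$,
which is false. So the series is rational, and $n_\lambda=s_\lambda(x|y)$.
By Fatou's lemma on rational series with integer coefficients, its
numerator and denominator lie in $\Z[z]$. Hence
$\prod x_i\prod y_j\ge1$. The inequality of the means gives
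$N=\sum x_i+\sum y_j\ge m+n$.
\end{proof}

For finite $\ell$, formula (\ref{psi}) and the uniqueness in Proposition
\ref{alpha} show that
\begin{equation}\label{alphaxy}
\alpha=\{x_i\}\cup\{-\omega y_j:\ 1\ne\omega\in\Omega\},\qquad
|\alpha|=m+(\ell-1)n .
\end{equation}

\begin{zam}\label{except}
The orders $4$ and $6$ cannot be included in Theorem \ref{source}. For
$\ell=4$ an example is given in \cite{Sk1}. For both orders one can use the
Gaussian R-matrices of \cite{GJ}. Let $d=2$ or $3$, $\ell=2d$ and
$q=e^{\pi i/\ell}$. Let $S,T$ be the shift and clock matrices of size $d$,
and put
$$
R=q-\sqrt d\,\Pi,\qquad \Pi=\frac1d\sum_{j=0}^{d-1}(S\ot T)^j .
$$
The projectors $\Pi_i$ satisfy the Temperley-Lieb relations. So $R$ is a
Hecke R-matrix with $\sum\dim A^kz^k=1+dz+dz^2$. Hence $\alpha$ consists
of two non-real numbers, contrary to (\ref{alphaxy}). These R-matrices are
sums of fewer than $N^2$ decomposable tensors, so they are not
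skew-invertible.
\end{zam}

\subsection{Vanishing of antisymmetrizers}

The next theorem says that the Nichols algebra $\bigoplus_kA^k$ is
finite-dimensional. An analogue for symmetric groups in positive
characteristic is proved in \cite{CEO}.

\begin{teor}\label{nichols}
Let $3\le\ell<\infty$. Then $A^k=0$ for all large $k$. If $\ell\ne4,6$,
then $A^k=0$ for $k>m+(\ell-1)n$.
\end{teor}

\begin{proof}
Let $r=|\alpha|$. Define a homomorphism $\gamma$ on $\Sym$ by
$\gamma(p_k)=\theta(p_k)-p_k(\alpha)$. It kills $p_k$ for $\ell\nmid k$.
Therefore
$$
\sum_k\dim A^k\,z^k=\prod_{a\in\alpha}(1+az)\cdot
\sum_{t\ge0}\gamma(e_{\ell t})z^{\ell t}.
$$
We must show that $\gamma(e_{\ell t})=0$ for large $t$, and for all
$t\ge1$ if $\ell\ne4,6$.

\smallskip
\emph{Step 1: there is a core $\kappa$ with exactly $r$ rows and
$s_\kappa(\alpha)\ne0$.} If $\ell\ne4,6$, take $\kappa=\kappa(m|n)$.

In general, the monomials $z^b$ with $\ell\nmid b$ span
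$\C[z]/\prod_{a\in\alpha}(z-a)$. Indeed, a linear form that kills them is a
sequence $b\mapsto\sum_aP_a(b)a^b$, with polynomials $P_a$, which is
invariant under multiplication by $q^{2b}$. It vanishes because $\alpha$
contains no full orbit.

Select a basis from these monomials greedily, in increasing order of $b$.
If $b$ is rejected, so is $b+\ell$. Hence the selected exponents are the
numbers $\kappa_i+r-i$ for a core $\kappa$. This core has $r$ rows because
$0$ is not selected. The determinant of the selected monomials in the
basis $1,z,\dots,z^{r-1}$ is $\pm s_\kappa(\alpha)$.

\smallskip
\emph{Step 2: a projective summand.} Let $\lambda_t$ be $\kappa$ with
$\ell t$ nodes added to the first column. It is the only diagram with core
$\kappa$ obtained by adding a vertical strip of size $\ell t$. Indeed,
such a strip is built from vertical $\ell$-ribbons. The first ribbon placed
in a column $j\ge2$ would require $\kappa'_{j-1}\ge\kappa'_j+\ell$, which
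is impossible in a core.

Put $b_t=\eps_{\kappa,t}(\as_{\ell t}\ot\eps_{\kappa,0})$. By Lemma
\ref{schur}, the rank of $\rho(b_t)$ is
$$
d_\kappa\,\theta(s_{\lambda_t})
=d_\kappa\sum_\nu s_\nu(\alpha)\gamma(s_{\lambda_t/\nu})
=d_\kappa\,s_\kappa(\alpha)\,\gamma(e_{\ell t}).
$$
In the sum only diagrams $\nu$ with core $\kappa$ contribute, by the
Murnaghan-Nakayama rule, and they must have at most $r$ rows. So we have
to prove that $\rho(b_t)=0$. Suppose that it is not zero.

The diagram $\lambda_t$ is special, so $L=S^{\lambda_t}$ is simple. The
left ideal generated by $b_t$ is a sum of $d_\kappa$ copies of the block
component of the module induced from $\mathrm{sign}\ot S^\kappa$. By
Pieri's rule this component is $L$. So $b_t$ lies in the $L$-isotypic part
of the socle of the Hecke algebra. For a suitable $v$, the map
$h\mapsto\rho(h)v$ is then injective on a summand $P(L)$ of the regular
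module. Thus $P(L)$ is a submodule, hence a summand, of the tensor power.

The function $\sum_\lambda[S^\lambda:L]s_\lambda$ is $\ch$ of a primitive
idempotent. By (H1) it is orthogonal to $p_{\ell t}s_\kappa$. Hence there
is a diagram $\lambda\ne\lambda_t$ such that $\lambda/\kappa$ is a ribbon
of size $\ell t$ and $[S^\lambda:L]>0$. This has two consequences.
\begin{itemize}
\item[(A)] The $\cH_{\ell t}$-module $(1\ot\eps_{\kappa,0})S^\lambda$ has
the sign module as a composition factor, because
$(1\ot\eps_{\kappa,0})L$ does.
\item[(B)] $\lambda$ contains no core $\nu$ with more than $r$ rows.
Indeed, by (H2) all composition factors of $S^\lambda$ occur in the tensor
power, whereas $\Tr\rho(\eps_{\nu,0})=d_\nu s_\nu(\alpha)=0$.
\end{itemize}

\emph{Step 3: large $t$.} Let $\lambda$ arise from $\kappa$ by moving a
bead from $p$ to $p+\ell t$. The first gap of $\kappa$ is $-r$. Let $p_1$
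be its first gap not congruent to $-r$ modulo $\ell$. There are three
cases.

Suppose $p+\ell t<p_1$. Then the move takes place in the residue class of
$-r$. In $\lambda$, the beads of that class have only gaps of the same
class below them, and the other beads have no gaps of their own class
below them. So $\lambda$ is special. By (H3), $S^\lambda$ is simple and
differs from $L$, a contradiction.

Suppose $p+\ell t\ge p_1$ and $p\le-r-\ell$. Then $\lambda$ contains the
diagram obtained from $\kappa$ by moving the bead $-r-\ell$ to $p_1$. That
diagram is a core with $r+\ell$ rows, contrary to (B).

Suppose $p>-r-\ell$. Then $\lambda/\kappa$ has at most $\kappa_1+r+\ell$
nodes outside the first row. Restrict (A) to the semisimple algebra
$\cH_2^{\ot s}$, where $s=\lfloor\ell t/2\rfloor$. By Pieri's rule,
$\lambda/\kappa$ contains $s$ disjoint vertical strips of size two. So it
has at least $s$ nodes outside the first row. This is impossible for large
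$t$.

\smallskip
\emph{Step 4: $\ell\ne4,6$.} First let $t=1$. The lift of $P(L)$ embeds in
the lift of the tensor power, so $\lambda$ lies in the $(m|n)$-hook. Since
$\lambda\ne\lambda_1$, Lemma \ref{core}b) shows that $\lambda/\kappa$ is a
single row. This contradicts (A). Thus $\rho(b_1)=0$.

For any $t\ge1$, the idempotent $1\ot\eps_{\kappa,1}$ acts as the identity
on $(1\ot\eps_{\kappa,0})L$, since $\lambda_1$ is the only diagram of its
size between $\kappa$ and $\lambda_t$. Hence
$b_t=(1\ot\eps_{\kappa,1})b_t$. Writing $\as_{\ell t}=(1\ot\as_\ell)u$ with
$u\in\cH_{\ell t}$, we get $b_t=\eps_{\kappa,t}(1\ot b_1)(u\ot1)$. So
$\rho(b_t)=0$.
\end{proof}

\section{Proof of the main theorem}\label{s5}

We return to the algebra $\cM(R,F)$. For $\ell\ne4,6$, formulae
(\ref{psi}) and Lemma \ref{dual} give
\begin{equation}\label{sl}
\langle s_\lambda(M),g\rangle=\psi_\lambda(g),\qquad
c_k(M)=\Tr_RM^{\overline k}.
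\end{equation}
Hence $s_\lambda(M)=0$ outside the $(m|n)$-hook. Inside the hook
$s_\lambda(M)\ne0$, since $\psi_\lambda(1)>0$. In particular,
$C_0=s_{(n^m)}(M)\ne0$.

\subsection{The identity of order $m+n$}

Put $K=mn+m+n$. Expand the symmetric function that defines $C_{m+n-j}$ as
$\sum_{\mu\vdash K-j}b_{j\mu}(q)h_\mu$, with $b_{j\mu}\in\Z[q^{\pm1}]$. Let
$Y$ be an $\cH_{K+1}$-module over any field, and let $Y^\mu$ be the
invariants of the parabolic subalgebra $\cH_\mu$ on the last $|\mu|$
strands. For $X\in\End Y$ commuting with $\sigma_2,\dots,\sigma_K$ put
$$
\Theta_Y(X)=\sum_{j,\mu}b_{j\mu}(q)\,
\Tr(X\sigma_j\cdots\sigma_1\,|\,Y^\mu).
$$
By Propositions \ref{char} and \ref{crit}, identity (\ref{CH}) is
equivalent to $\Theta_Y=0$ for $Y=V^{\ot(K+1)}$. The property $\Theta_Y=0$
passes to direct sums and to direct summands.

For transcendental $q$, identity (\ref{CH}) holds for the standard
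$GL(m|n)$ R-matrix with $F=P$. This is the theorem of \cite{GPS} if
$mn\ne0$. If $mn=0$ it is Proposition \ref{CHN}, applied with $q$ or with
$-q^{-1}$. Every Specht module of the hook occurs in $W^{\ot(K+1)}$. So for
transcendental $q$ we have $\Theta_Y=0$ whenever all constituents of $Y$
lie in the hook. The same is true over $\K$ with the parameter
$q+\epsilon$, because $\K$ embeds in $\C$ as an abstract field.

Now take $Y=V^{\ot(K+1)}$ for our R-matrix, and its lift $\widetilde Y$. By
Theorem \ref{source} the constituents of $\widetilde Y_\K$ lie in the hook,
so $\Theta_{\widetilde Y_\K}=0$. By (H5), every $X$ lifts to an operator
$\widetilde X$ on $\widetilde Y$ commuting with
$\sigma_2,\dots,\sigma_K$, and $Y^\mu$ is the reduction of
$\widetilde Y^\mu$. Hence
$$
\Theta_Y(X)=\Theta_{\widetilde Y_\K}(\widetilde X)\bmod\epsilon=0 .
$$
This proves part i).

\subsection{Minimality}

From now on $x$ and $y$ are independent variables.

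\begin{pred}\label{indep}
Let $\ell\ne2,4,6$ and $f\in\Sym$. Then $f(M)=0$ if and only if
$f(x|y)=0$.
\end{pred}

\begin{proof}
We have seen that $f(x|y)=0$ implies $f(M)=0$. For $\ell=\infty$ the
non-zero $\psi_\lambda$ are the irreducible characters of $\cZ_k$, and the
converse is clear. Let $\ell$ be finite and $\kappa=\kappa(m|n)$.

We first show that the $\psi_\lambda$ with $\lambda$ in the hook and with
core $\kappa$ are linearly independent. Consider the module
$Z=\eps_{\kappa,w}V^{\ot k}$. By Lemma \ref{core}b) and (H3), its
composition factors are the pairwise non-isomorphic simple modules
$S^\lambda$, with multiplicities $n_\lambda$. By (H5),
$$
\sum n_\lambda^2=\dim\End Z\le\sum n_\lambda\dim\Hom(S^\lambda,Z)
\le\sum n_\lambda^2 .
$$
So $Z$ is semisimple. Its isotypic projectors $g_\lambda\in\cZ_k$ lift to
idempotents, and therefore
$\psi_\mu(g_\lambda)=n_\lambda\delta_{\lambda\mu}$. This proves the
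independence.

Now suppose that $f$ is homogeneous, $f(M)=0$ and $f(x|y)\ne0$. Let
$\mathcal N$ be the product of all transforms of $f(x|y)$ under the group
$\Omega^{m+n}$, which rescales the variables. The polynomial
$s_\kappa(x|y)\,\mathcal N/f(x|y)$ is symmetric in $x$ and in $y$, and it
is divisible by $\prod(x_i+y_j)$. By (\ref{BR}) it equals $f'(x|y)$ for
some $f'\in\Sym$.

Then $(ff')(x|y)=s_\kappa(x|y)\,\mathcal N$, and $\mathcal N$ is a non-zero
polynomial symmetric in the $x_i^\ell$ and in the $y_j^\ell$. By
(\ref{fact}), $(ff')(x|y)$ is a non-trivial combination of the
$s_\lambda(x|y)$ with core $\kappa$. So $(ff')(M)\ne0$, a contradiction.
\end{proof}

Suppose that $\sum_{j=0}^dM^{\overline j}b_j=0$, with $b_j$ in the extended
characteristic subalgebra. Apply the map $X\mapsto M\phi(X)$ $i$ times and
take the R-trace. This gives
\begin{equation}\label{rec}
\sum_{j=0}^dc_{i+j}(M)\,b_j=0\qquad(i\ge1).
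\end{equation}
By (\ref{Ram}), $c_k(x|y)$ is a combination of the $k$-th powers of the
$m+n$ elements
\begin{equation}\label{eig}
qx_1,\ \dots,\ qx_m,\ -q^{-1}y_1,\ \dots,\ -q^{-1}y_n .
\end{equation}
Its coefficients are non-zero elements of $\C(x,y)$ independent of $k$.

Let $b_j=f_j(M)$ with $f_j\in\Sym$. By Proposition \ref{indep}, relations
(\ref{rec}) hold with $(x|y)$ in place of $M$. Hence the polynomial
$\sum_jf_j(x|y)z^j$ vanishes at all the points (\ref{eig}). If $d<m+n$ it
is zero, and so all $b_j=0$. This proves part ii).

\subsection{The monic identity}

Identity (\ref{monic}) follows from Theorem \ref{nichols} and Proposition
\ref{CHN}. For $\ell\ne4,6$ it holds with $K=m+(\ell-1)n$. Replacing $q$ by
$-q^{-1}$ gives a monic identity of order $n+(\ell-1)m$. The smaller of
these two numbers is (\ref{order}).

It remains to show that this order is optimal for the standard R-matrix.
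By Lemma \ref{dual} and Proposition \ref{char}, the map
$\chi_U(M)\mapsto\Tr(\tau^{\ot k}|U)$ is a homomorphism from the extended
characteristic subalgebra to $\C[x,y]$. By (\ref{std}) it sends $c_k(M)$ to
$c_k(x|y)$. By (\ref{rec}), a monic identity of order $d$ therefore gives
a monic polynomial $b(z)$ of degree $d$ that vanishes at the points
(\ref{eig}). Its coefficients are combinations of the traces
$\Tr(\tau^{\ot k}|U)$.

These traces are symmetric in $x$ and in $y$. Indeed, weight spaces of
$W^{\ot k}$ related by such permutations are isomorphic $\cH_k$-modules,
so their projectors are conjugate in $\cZ_k$.

Let $mn\ne0$. The two odd simple root vectors $E_\pm$ of
$U_q(\mathfrak{gl}(m|n))$ act on $W^{\ot k}$ by elements of $\cZ_k$, and
$E_\pm^2=0$. Consider the tensors with exactly $a$ factors from
$\{v_m,v_{m+1}\}$. On them $E_+E_-+E_-E_+$ is a non-zero multiple of
$q^a-q^{-a}$. If $\ell\nmid a$, the complex defined by $E_+$ on this part
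of $U$ is therefore exact, and its Euler characteristic vanishes. So at
$y_1=-x_m$ the trace $\Tr(\tau^{\ot k}|U)$ depends on $x_m$ only through
$x_m^\ell$. By symmetry the same holds for every pair $x_i,y_j$.

Put $y_i=-x_i$ for $i\le\min\{m,n\}$. For each such $i$ the polynomial
$b(z)$ then vanishes at all $\ell$ points $\omega qx_i$, $\omega\in\Omega$.
It also vanishes at the $|m-n|$ points of (\ref{eig}) that involve the
remaining variables. Hence $d\ge|m-n|+\ell\min\{m,n\}$. This proves part
iii) and completes the proof of the Theorem. \hfill$\square$

\end{document}
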